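\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf \Large Properly infinite multiplier algebras of non-stable C*-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of R\o rdam, a $\sigma$-unital C*-algebra of stable rank one is stable if and only if its multiplier algebra is properly infinite. We determine whether stable rank one can be replaced by either of two weaker finiteness conditions: finite stable rank and stable finiteness.

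For finite stable rank the characterization remains true. For stable finiteness it fails, even among simple nuclear C*-algebras. We give two examples. The first has continuous trace. The second is a hereditary subalgebra of the stabilization of a simple unital AH-algebra with a unique tracial state. Its multiplier algebra contains a unital copy of $\OO_2$, and can be made to contain any prescribed separable unital C*-algebra as well, but no matrix algebra over it is stable.
\end{abstract}

\section{Introduction}

A C*-algebra $A$ is stable if $A\cong A\otimes\KK$. The multiplier algebra $\MM(A)$ of a stable C*-algebra contains a unital copy of the bounded operators on $\ell^2$, so it is properly infinite. Can stability be recognized from this property of $\MM(A)$?

Some finiteness assumption is needed, because a properly infinite unital C*-algebra is its own multiplier algebra and is not stable. Building on the characterization of stability in \cite{HR}, R\o rdam proved that the answer is yes for $\sigma$-unital C*-algebras of stable rank one (\cite{R1}, Section 3; see also the survey \cite{R3}). In the same paper he used the methods of Villadsen \cite{V1} to construct a simple C*-algebra $A$ of stable rank one such that $M_2(A)$ is stable and $A$ is not. His theorem is thus valid in a class where stability is otherwise rather badly behaved.\\

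\noindent How much of the assumption on the stable rank is needed? Villadsen showed in \cite{V2} that a simple, stably finite C*-algebra can have any stable rank, including infinity. So there are two natural weakenings to consider. One may ask for finite stable rank, or one may merely exclude infinite projections, as the unital counterexamples suggest. In the second case the question reads:
\begin{center}
\emph{Is a simple, separable, stably finite C*-algebra stable whenever its multiplier algebra is properly infinite?}
\end{center}
To the best of our knowledge this has remained open, also for nuclear C*-algebras. Other weak forms of stability for simple, stably finite C*-algebras are studied in \cite{Bo}.

We settle both cases. Theorem \ref{finiterank} extends R\o rdam's theorem to all $\sigma$-unital C*-algebras of finite stable rank. Theorem \ref{simple} answers the displayed question in the negative, and the failure is not repaired by passing to matrix algebras. Nor does it help to strengthen proper infiniteness: for every separable unital C*-algebra $B$ there is a counterexample whose multiplier algebra contains $B$ unitally. A continuous-trace counterexample, which shows the mechanism more plainly, is given first in Theorem \ref{nonsimple}.

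The examples also say something about multiplier projections. R\o rdam's construction of a simple C*-algebra with a finite and an infinite projection \cite{R2} rests on a full multiplier projection that is not properly infinite. Corollary \ref{projection} provides the opposite phenomenon over a simple AH-algebra, namely a properly infinite multiplier projection that is not full.\\

\noindent Two ideas from earlier work enter the constructions. Dixmier and Douady \cite{DD} obtained a non-trivial continuous field of infinite-dimensional Hilbert spaces from the weakly compact unit ball and a fixed point argument. Villadsen \cite{V2} made topological obstructions survive in a simple inductive limit by twisting point evaluations with line bundles whose Euler classes do not vanish. Our task is to carry out both in the presence of an action of an arbitrary C*-algebra. For this we parametrize the action by completely positive maps, and prove a fixed point statement (Proposition \ref{fixedpoint}) by a continuation argument in the manner of Leray and Schauder \cite{LS}.

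\section{Preliminaries}

A unital C*-algebra is \emph{properly infinite} if it contains two isometries with orthogonal ranges. It then contains an infinite sequence of such isometries. We call $A$ \emph{stably finite} if $A\otimes\KK$ contains no infinite projection. An \emph{AH-algebra} is an inductive limit of algebras $p(C(X)\otimes\KK)p$, where $X$ is compact and metrizable and $p$ is a projection.

Let $\widetilde A$ be $A$ if $A$ is unital, and its unitization otherwise. The stable rank $\sr(A)$ is the least $n$ such that the columns $y\in\widetilde A^{\,n}$ with $y^*y$ invertible are dense in $\widetilde A^{\,n}$, and is infinite if there is no such $n$. Stable C*-algebras have stable rank at most two (\cite{Ri}, Theorem 6.4).

We will use the following criterion of Hjelmborg and R\o rdam.

\begin{theorem}[\cite{HR}, Theorem 2.1]\label{hr}
A $\sigma$-unital C*-algebra $A$ is stable if and only if, for all $a,e\in A^+$ with $ea=a$, there is $z\in A$ with $z^*z=a$ and $azz^*=0$.
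\end{theorem}

Our examples are algebras $\KK(E)$ of compact operators on a Hilbert module $E$ over a unital C*-algebra $D$. Inner products are linear in the second variable. A \emph{unit vector} is an element $v\in E$ with $\ip vv=1_D$. We need three standard facts, for which see \cite{L}, Chapters 2, 5 and 6.
\begin{itemize}
\item The multiplier algebra of $\KK(E)$ is the algebra $\LL(E)$ of adjointable operators.
\item If $E$ is countably generated, then $E\oplus\ell^2(D)\cong\ell^2(D)$ (Kasparov). In particular $\KK(E)$ is isomorphic to a hereditary subalgebra of $D\otimes\KK$.
\item Let $B$ be unital and let $\Phi:B\to M_n(D)$ be completely positive. Then there are a Hilbert $D$-module $E$, a unital $^*$-homomorphism $B\to\LL(E)$, and vectors $\xi_1,\ldots,\xi_n\in E$ such that $\ip{\xi_i}{w\xi_j}=\Phi(w)_{ij}$ for $w\in B$, and such that the vectors $w\xi_id$ span a dense subspace of $E$.
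\end{itemize}
We call the module in the last item the \emph{module of $\Phi$}. It is countably generated if $B$ is separable. Representations are unital and are usually suppressed from the notation.

Finally, we record a parametrized form of Brouwer's theorem. By the \emph{Euler class} $e(V)$ of a real or complex vector bundle we mean the top Stiefel--Whitney class of the underlying real bundle (see \cite{MS}). The zero bundle has Euler class $1$.

\begin{lemma}\label{brouwer}
Let $U$ and $V$ be real vector bundles over a compact manifold $Z$, and suppose that $e(V)\neq0$. Let $f:U\to U$ and $\sigma:U\to V$ be continuous, fibre-preserving maps, with $f$ bounded. Then there is $y\in U$ with $f(y)=y$ and $\sigma(y)=0$.
\end{lemma}

\begin{proof}
Let $N\subseteq U$ be a disc bundle of radius larger than $\sup\|f\|$, and let $\partial N$ be its sphere bundle. For $0\le t\le1$, the formula
$$y\longmapsto\bigl(y-tf(y),\,t\sigma(y)\bigr)$$
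defines a section of the pull-back of $U\oplus V$ to $N$ that has no zero on $\partial N$. Its relative Euler class in $H^*(N,\partial N;\mathbb Z/2)$ does not depend on $t$. At $t=0$ it is the product of the Thom class of $U$ with $e(V)$, which is non-zero by the Thom isomorphism. Hence the section with $t=1$ has a zero.
\end{proof}

\section{Algebras of finite stable rank}

We begin with the positive result.

\begin{theorem}\label{finiterank}
Let $A$ be a $\sigma$-unital C*-algebra such that $\MM(A)$ is properly infinite. Then $A$ is stable if and only if $\sr(A)<\infty$.
\end{theorem}

\begin{proof}
If $A$ is stable, then $\sr(A)\le2$. Conversely, suppose that $\sr(A)=n<\infty$, and let $a,e\in A^+$ satisfy $ea=a$. Choose isometries $t_1,\ldots,t_{n+1}\in\MM(A)$ with orthogonal ranges, and put $x_i=t_i^*e\in A$. There is a column $y\in\widetilde A^{\,n}$ such that $y^*y$ is invertible and the column $(x_i-y_i)_{i\le n}$ has norm less than one. Define $c\in\widetilde A^{\,n+1}$ by
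$$c_i=-y_i(y^*y)^{-1}x_{n+1}^*\quad(i\le n),\qquad c_{n+1}=1.$$
Then $c^*c\ge1$ and $\sum_{i\le n}y_i^*c_i+x_{n+1}^*=0$. The element
$$u=\sum_{i=1}^{n+1}t_ic_i(c^*c)^{-1/2}$$
is an isometry in $\MM(A)$, and
$$eu=\sum_{i=1}^{n+1}x_i^*c_i(c^*c)^{-1/2}=\sum_{i=1}^{n}(x_i-y_i)^*c_i(c^*c)^{-1/2}.$$
Thus $\|eu\|<1$, and therefore $k=u^*(1-e)^2u$ is invertible. The element $z=(1-e)uk^{-1/2}a^{1/2}$ of $A$ satisfies $z^*z=a$ and $az=0$. By Theorem \ref{hr}, $A$ is stable.
\end{proof}

\begin{corollary}
A $\sigma$-unital C*-algebra of finite stable rank is stable if and only if its multiplier algebra is properly infinite.
\end{corollary}

\section{An obstruction to stability}

What could prevent $\KK(E)$ from being stable, if $\LL(E)$ is properly infinite? A sequence of isometries with orthogonal ranges turns one unit vector into an infinite orthonormal sequence, so there is no shortage of unit vectors. But such a sequence need not become asymptotically orthogonal to a given vector in the norm of the module.

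\begin{lemma}\label{criterion}
Let $E$ be a Hilbert module over a unital C*-algebra. Suppose that $E$ contains a unit vector, and that there is $\xi\in E$ with $\|\ip\xi v\|\ge1$ for every unit vector $v\in E$. Then $\KK(E)$ is not stable. If, in addition, $\LL(E)$ contains a unital copy of $\OO_2$, then no matrix algebra over $\KK(E)$ is stable.
\end{lemma}

\begin{proof}
If $\KK(E)$ is stable, then $\LL(E)$ contains isometries $t_1,t_2,\ldots$ with $t_m^*k\to0$ for all $k\in\KK(E)$. Since $\KK(E)E$ is dense in $E$, it follows that $t_m^*\xi\to0$. For a unit vector $v$, the unit vectors $t_mv$ then satisfy $\ip\xi{t_mv}\to0$, a contradiction.

For every $n$, the algebra $\OO_2$ contains $n$ isometries whose range projections sum to one. Under the additional assumption we therefore have $E^n\cong E$, and so $M_n(\KK(E))\cong\KK(E)$.
\end{proof}

To verify the hypothesis of the lemma, we will look for a point of the base space at which $\xi$ and $v$ nearly agree. The vector $v$ may itself be built from $\xi$, by applying operators that vary with the point. This leads to an equation $x=ax+b$ in which $a$ and $b$ depend on the unknown vector $x$.

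Let us fix the setting. Let $B$ be a unital C*-algebra, $S\subseteq B$ a finite-dimensional subspace, and $S'$ its dual space. Let $Z$ be a compact manifold, and consider the bundle of representations
$$H=\bigoplus_{i=1}^J H_i\otimes L_i$$
over $Z$, where the $H_i$ are representations of $B$ and the $L_i$ are Hermitian line bundles. Let $V,W\subseteq H$ be subbundles of finite rank, not necessarily invariant under $B$, and let $P_V,P_W$ be the fibrewise orthogonal projections onto them. Put
$$U=W\oplus(Z\times S').$$
If $z\in Z$, if $H'$ is any further representation of $B$, and if $x=h\oplus h'\in H_z\oplus H'$, we write
$$\gamma(x)=\bigl(P_Wh,\ \ip x{\,\cdot\,x}|_S\bigr)\in U_z .$$

\begin{proposition}\label{fixedpoint}
Suppose that $e(V)\neq0$. Let $a:U\to B$ and $b:U\to H$ be bounded and norm-continuous, with $b$ fibre-preserving, and let $0<\varepsilon<1/2$. Then there are $z\in Z$, a representation $H'$ of $B$, and $x\in H_z\oplus H'$ with the following properties.
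\begin{itemize}
\item[(i)] $\|x\|\le1$, and $x$ is orthogonal to $V_z$.
\item[(ii)] Put $y=\gamma(x)$ and $\hat v=a(y)x+b(y)$. If $\|\hat v\|\ge1$, then $|\ip x{\hat v}|\ge1-2\varepsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
We will solve $x=\lambda\hat v$ approximately, for some $\lambda\in(0,1]$. The linear operator in this equation may fail to be invertible. When it is close to doing so, we add an approximate null vector to $x$, which makes $x$ too long to be a solution before invertibility is lost.

For $c\in B$, let $g(c)=\|c^{-1}\|^{-1}$ if $c$ is invertible, and $g(c)=0$ otherwise. This is the distance from $c$ to the non-invertible elements, so $g$ is continuous. For $t\in\RR$, let $[t]$ be the point of $[0,1]$ nearest to $t$. Define continuous functions of $(y,t)\in U\times\RR$ by
$$\lambda=[t],\qquad c=1-\lambda a(y),\qquad g=g(c),\qquad \chi=2\max\{0,\,1-g/\varepsilon\}.$$

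Consider the open set $\Omega=\{0<g<\varepsilon\}$. At each point of $\Omega$ the smallest spectral value of $c^*c$ is $g^2$, so there is a state $\omega$ on $B$ with $\omega(c^*c)<\varepsilon^2$. The same state works on a neighbourhood of that point. A locally finite partition of unity therefore gives a norm-continuous, state-valued function $\omega$ on $\Omega$ with $\omega(c^*c)<\varepsilon^2$ everywhere.

Choose a continuous function $\kappa:[0,\infty)\to[0,1]$ that vanishes on $[0,\varepsilon/4]$ and equals one on $[\varepsilon/2,\infty)$. Set
$$h=\kappa(g)\,\lambda\,c^{-1}b(y),\qquad \psi=\kappa(g)\,\chi\,\omega,\qquad \nu=\|h\|^2+\chi,$$
where $h=0$ if $g=0$, and $\psi=0$ outside $\Omega$. These functions are bounded and continuous on $U\times\RR$. Apply Lemma \ref{brouwer} to the bundle $U\times\RR$ and the maps
$$f(y,t)=\Bigl(P_Wh,\ \bigl(\ip h{\,\cdot\,h}+\psi\bigr)|_S,\ [\lambda+1-\nu]\Bigr),\qquad \sigma(y,t)=P_Vh.$$
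We obtain a fixed point $(y,t)$ of $f$, lying over some $z\in Z$, at which $h\perp V_z$. From now on all functions are evaluated at this point.

We have $t=\lambda=[\lambda+1-\nu]$. If $\lambda=0$, then $c=1$, $\chi=0$ and $h=0$, so that $[\lambda+1-\nu]=1$. Hence $\lambda>0$, and it follows that
\begin{equation}\label{alternative}
\nu\le1,\qquad\text{with equality if }\lambda<1.
\end{equation}
In particular $\chi\le1$. Thus $g\ge\varepsilon/2$ and $\kappa(g)=1$, and consequently $ch=\lambda b(y)$ and $\psi(1)=\chi$.

Let $h'\in H'$ be the GNS vector of $\psi$, with $h'=0$ if $\psi=0$, and put $x=h\oplus h'$. Then $\|x\|^2=\nu$, which proves (i). The fixed point equation says that $\gamma(x)=y$. Moreover,
$$\|x-\lambda\hat v\|=\|cx-\lambda b(y)\|=\|ch'\|=\psi(c^*c)^{1/2}\le\varepsilon.$$

Suppose that $\|\hat v\|\ge1$. Then $\lambda\|\hat v\|\ge1-\varepsilon$. This is clear if $\lambda=1$, and otherwise it holds because $\|x\|=1$ by (\ref{alternative}). Therefore
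$$|\ip x{\hat v}|\ge\|\hat v\|\bigl(\lambda\|\hat v\|-\varepsilon\bigr)\ge1-2\varepsilon.\qedhere$$
\end{proof}

\section{A continuous-trace example}

The first example uses Proposition \ref{fixedpoint} only in the case where $Z$ is a point.

\begin{theorem}\label{nonsimple}
There are a compact metrizable space $X$ and a full hereditary subalgebra $A$ of $C(X)\otimes\KK$ such that $\MM(A)$ contains a unital copy of $\OO_2$, while no matrix algebra over $A$ is stable.
\end{theorem}

\begin{proof}
Let $B=\OO_2$. Fix a representation $H$ of $B$ and a unit vector $\eta\in H$. Let $X$ be the set of completely positive maps $\Psi:B\to M_2(\CC)$ such that
$$\Psi(1)_{11}\le1,\qquad \Psi(w)_{22}=\ip\eta{w\eta}\quad(w\in B).$$
It is compact and metrizable in the topology of pointwise convergence. Let $E$ be the module of the evaluation map $B\to M_2(C(X))$, with its vectors $\xi_1,\xi_2$, and put $A=\KK(E)$. Since $\xi_2$ is a unit vector, $E$ is full. By Lemma \ref{criterion}, it suffices to show that $\|\ip{\xi_1}v\|\ge1$ whenever $\ip vv\ge1$.

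By approximation, rescaling and the Stone--Weierstrass theorem, we may assume that
$$v=\sum_{k=1}^n w_k(\xi_1f_k+\xi_2f_k'),$$
where $w_k\in B$ and the functions $f_k,f_k'\in C(X)$ depend only on the restriction of $\Psi$ to a finite-dimensional self-adjoint subspace $S\subseteq B$. Extend them to bounded continuous functions on $\Hom(S,M_2(\CC))$.

Take $Z$ to be a point, $V=0$ and $W=S\eta$. For $y=(m,\phi)\in U=W\oplus S'$, define $G(y)\in\Hom(S,M_2(\CC))$ by
$$G(y)(w)=\begin{pmatrix}\phi(w)&\ip m{w\eta}\\ \ip\eta{wm}&\ip\eta{w\eta}\end{pmatrix},$$
and put
$$a(y)=\sum_kf_k(G(y))\,w_k,\qquad b(y)=\sum_kf_k'(G(y))\,w_k\eta.$$
Given $0<\varepsilon<1/2$, let $x$, $y$ and $\hat v$ be as in Proposition \ref{fixedpoint}. The map
$$\Psi(w)=\begin{pmatrix}\ip x{wx}&\ip x{w\eta}\\ \ip\eta{wx}&\ip\eta{w\eta}\end{pmatrix}$$
belongs to $X$, and $\Psi|_S=G(y)$. Hence $\|\hat v\|^2=\ip vv(\Psi)\ge1$, and so
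$$|\ip{\xi_1}v(\Psi)|=|\ip x{\hat v}|\ge1-2\varepsilon.$$
As $\varepsilon$ was arbitrary, $\|\ip{\xi_1}v\|\ge1$.
\end{proof}

\section{A simple example}

To obtain a simple algebra we have to add point evaluations. The fibres of the module are infinite-dimensional, so no line bundle over a compact space can be used to twist an entire fibre effectively. We therefore prescribe the action, at each stage, on a finite-dimensional subspace of $B$ only. This imposes finitely many linear conditions on the vector $x$, and the Euler class in Proposition \ref{fixedpoint} will allow us to meet them.

\begin{theorem}\label{simple}
Let $B$ be a non-zero separable unital C*-algebra. There are a simple unital AH-algebra $D$ with a unique tracial state and a non-zero hereditary subalgebra $A$ of $D\otimes\KK$ such that
\begin{itemize}
\item[(i)] $\MM(A)$ contains unital copies of $B$ and of $\OO_2$, and in particular is properly infinite;
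\item[(ii)] no matrix algebra over $A$ is stable.
\end{itemize}
The algebra $A$ is simple, separable, nuclear and stably finite, and it has infinite stable rank.
\end{theorem}

\begin{proof}
Replacing $B$ by $B\otimes\OO_2$, we may assume that $B$ contains $\OO_2$ unitally. Choose finite-dimensional self-adjoint subspaces
$$\CC1\subseteq S_0\subseteq S_1\subseteq\ldots\subseteq B$$
whose union $B_0$ is a dense $^*$-subalgebra.\\

\noindent\emph{The spaces.} We construct inductively manifolds
$$Z_j=\CC P^{n_1}\times\ldots\times\CC P^{n_j},$$
completely positive contractions $\Theta_i:B\to M_{s_i}(\CC)$, and Hermitian vector bundles
$$F_j=\CC e_0\oplus\bigoplus_{i=1}^j\CC^{s_i}\otimes L_i$$
over $Z_j$. Here $\CC e_0$ is a trivial line bundle with unit section $e_0$, and $L_i$ is the tautological line bundle on the $i$-th factor. We omit pull-backs from the notation, so that $F_i\subseteq F_j$ for $i\le j$. Let $r_j$ be the rank of $F_j$. At the start, $Z_0$ is a point and $F_0=\CC e_0$.

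Suppose that stage $j$ has been reached, and let $z\in Z_j$. Call a completely positive contraction $\Psi:B\to\End(F_j(z))$ \emph{admissible} if, for each $1\le i\le j$ and each $w\in S_{i-1}$, the compression of $\Psi(w)$ to
$$F_i(z)=F_{i-1}(z)\oplus\bigl(\CC^{s_i}\otimes L_i(z)\bigr)$$
is block diagonal, with second block $\Theta_i(w)\otimes1$. For example, if $\phi$ is any state on $B$, then
\begin{equation}\label{diagonal}
\phi\oplus\bigoplus_{i=1}^j(\Theta_i\otimes1)
\end{equation}
is admissible. Let
$$X_j=\{(z,\Psi|_{S_j})\ :\ z\in Z_j,\ \Psi\text{ admissible at }z\}.$$
This is a subset of the total space of the vector bundle $\Hom(S_j,\End(F_j))$. It is compact, since the completely positive contractions into a matrix algebra form a compact set under pointwise convergence, and admissibility is a closed condition.

Choose a point $x_j\in X_j$, to be specified shortly, and an admissible map representing it. Identify the fibre of $F_j$ at this point with $\CC^{r_j}$, and let $\Theta_{j+1}$ be the direct sum of $j+1$ copies of the chosen map. Put
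$$s_{j+1}=(j+1)r_j,\qquad n_{j+1}=s_{j+1}\dim S_j.$$
This completes the inductive step.

Compression to $F_j$ and restriction to $S_j$ define a continuous map $\rho_j:X_{j+1}\to X_j$. It is surjective, because $\Psi\oplus(\Theta_{j+1}\otimes1)$ is admissible whenever $\Psi$ is. We choose the points $x_j$ so that, for every $i$, their images in $X_i$, for $j\ge i$, are dense. To arrange this, fix in advance a sequence of pairs $(i_j,k_j)$ with $i_j\le j$ in which every pair of indices occurs. Fix a dense sequence in each $X_i$ as soon as that space is constructed, and let $x_j$ be a preimage of the $k_j$-th point of $X_{i_j}$.\\

\noindent\emph{The algebra $D$.} Let $D_j$ be the C*-algebra of continuous sections of $\End(F_j)$ over $X_j$. Define $\varphi_j:D_j\to D_{j+1}$ by
$$\varphi_j(d)(p)=d(\rho_j(p))\oplus\bigl(d(x_j)^{\oplus(j+1)}\otimes1_{L_{j+1}}\bigr),\qquad p\in X_{j+1}.$$
These $^*$-homomorphisms are unital and injective. Let $D$ be the inductive limit, and regard each $D_j$ as a subalgebra of $D$.

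Let $d\in D_i$ be non-zero. For some $j\ge i$, the section $d$ does not vanish at the image of $x_j$ in $X_i$. Then the image of $d$ in $D_{j+1}$ vanishes nowhere, so it is full. It follows that $D$ is simple.

Being a unital AH-algebra, $D$ has a tracial state. Any tracial state $\tau$ is given on $D_{j+1}$ by integrating the normalized trace $\operatorname{tr}$ of the fibres against a probability measure. Since $r_{j+1}=(j+2)r_j$, we get
$$|\tau(d)-\operatorname{tr}(d(x_j))|\le\frac{2\|d\|}{j+2}\qquad(d\in D_j).$$
Applying this to a fixed element of some $D_i$ and letting $j\to\infty$ shows that $\tau$ is unique.\\

\noindent\emph{The module.} Define $\Phi_j:S_j\to D_j$ by
$$\Phi_j(w)(z,\Psi|_{S_j})=\Psi(w).$$
The admissibility condition for $i=j+1$ gives $\varphi_j(\Phi_j(w))=\Phi_{j+1}(w)$ for all $w\in S_j$. So the maps $\Phi_j$ combine to a linear map $\Phi:B_0\to D$. It is contractive, and it preserves positivity of matrices over $B_0$, since both statements can be checked pointwise on some $X_j$. Hence it extends to a completely positive contraction $\Phi:B\to D$.

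Let $E$ be the module of $\Phi$, with its vector $\xi$, and put $A=\KK(E)$. The admissible maps (\ref{diagonal}) show that
$$\|w\xi\|^2=\|\Phi(w^*w)\|=\|w\|^2$$
for $w\in B_0$, and hence for all $w\in B$. The unital $^*$-homomorphism $B\to\LL(E)=\MM(A)$ is therefore injective, which proves (i).

The module $E$ contains a unit vector. Indeed, $D$ is simple and unital, so $1=\sum_kd_k^*\ip\xi\xi d_k$ for finitely many $d_k\in D$. If $t_k\in\LL(E)$ are isometries with orthogonal ranges, then $\sum_kt_k\xi d_k$ is a unit vector.\\

\noindent\emph{The obstruction.} By Lemma \ref{criterion}, statement (ii) will follow once we show that
\begin{equation}\label{goal}
\ip vv\ge1\quad\Longrightarrow\quad\|\ip\xi v\|\ge1\qquad(v\in E).
\end{equation}
By approximation and rescaling, we may assume that
$$v=\sum_{k=1}^nw_k\xi d_k,\qquad w_k\in B_0,\quad d_k\in\bigcup_jD_j.$$
Choose $J\ge1$ so large that all $d_k$ lie in $D_J$, and all $w_k$ and $w_k^*w_l$ lie in $S_J$. Then
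\begin{equation}\label{products}
\ip vv=\sum_{k,l}d_k^*\Phi_J(w_k^*w_l)d_l,\qquad \ip\xi v=\sum_k\Phi_J(w_k)d_k
\end{equation}
both belong to $D_J$. In particular $\ip vv(p)\ge1$ at every $p\in X_J$.

We now set up Proposition \ref{fixedpoint}, with $Z=Z_J$ and $S=S_J$. For $1\le i\le J$, Stinespring's theorem gives a representation $H_i$ of $B$ and a contraction $R_i:\CC^{s_i}\to H_i$ with $\Theta_i(w)=R_i^*wR_i$. Define finite-dimensional subspaces of $H_i$ by
$$V_i=\operatorname{span}\bigl(S_{i-1}R_i\CC^{s_i}\bigr),\qquad W_i=\operatorname{span}\bigl(S_JR_i\CC^{s_i}\bigr),$$
and put
$$H=\bigoplus_{i=1}^JH_i\otimes L_i,\qquad V=\bigoplus_{i=1}^JV_i\otimes L_i,\qquad W=\bigoplus_{i=1}^JW_i\otimes L_i.$$
The mod $2$ cohomology ring of $Z$ is
$$(\mathbb Z/2)[\alpha_1,\ldots,\alpha_J]/(\alpha_1^{n_1+1},\ldots,\alpha_J^{n_J+1}),\qquad\alpha_i=e(L_i).$$
Since $\dim V_i\le s_i\dim S_{i-1}=n_i$, we have
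$$e(V)=\prod_{i=1}^J\alpha_i^{\dim V_i}\neq0.$$

Write $F_J=\CC e_0\oplus F'$, and let $R=\bigoplus_iR_i\otimes1:F'\to H$. For $y=(m,\phi)\in U_z=W_z\oplus S'$, define a linear map $G(y):S\to\End(F_J(z))$ by the following matrix coefficients, in which $\beta,\beta'\in F'(z)$:
$$\begin{aligned}
\ip{e_0}{G(y)(w)e_0}&=\phi(w),&\qquad \ip{e_0}{G(y)(w)\beta}&=\ip m{wR\beta},\\
\ip\beta{G(y)(w)e_0}&=\ip{R\beta}{wm},& \ip\beta{G(y)(w)\beta'}&=\ip{R\beta}{wR\beta'}.
\end{aligned}$$
Then $G:U\to\Hom(S,\End(F_J))$ is continuous and fibre-preserving.

Each $d_ke_0$ is a section of $F_J$ over the compact set $X_J$. Extend it to a bounded continuous section $\delta_k$ of $F_J$ over the whole total space of $\Hom(S,\End(F_J))$. (Embed $F_J$ in a trivial bundle, apply Tietze's theorem, and project.) Decompose
$$\delta_k(G(y))=\mu_k(y)e_0+\beta_k(y),\qquad\mu_k(y)\in\CC,\quad\beta_k(y)\in F'(z),$$
and define
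$$a(y)=\sum_k\mu_k(y)w_k,\qquad b(y)=\sum_kw_kR\beta_k(y).$$
These maps are bounded and continuous. Given $0<\varepsilon<1/2$, let $z$, $x\in H_z\oplus H'$, $y=\gamma(x)$ and $\hat v$ be as in Proposition \ref{fixedpoint}.

We claim that $p=G(y)$ lies in $X_J$. Define $T:F_J(z)\to H_z\oplus H'$ by $Te_0=x$ and $T\beta=R\beta$ for $\beta\in F'(z)$, and put
$$\Psi(w)=T^*wT\qquad(w\in B).$$
The range of $R$ is contained in $V$, since $1\in S_0$. As $x\perp V_z$ and $\|x\|\le1$, the operator $T$ is a contraction. So $\Psi$ is a completely positive contraction.

To check admissibility, note first that the summands $H_i\otimes L_i(z)$ are mutually orthogonal and invariant under $B$. Thus the compression of $\Psi(w)$ to $F'(z)$ is $\bigoplus_i\Theta_i(w)\otimes1$ for every $w\in B$. If $w\in S_{i-1}$ and $\beta\in\CC^{s_i}\otimes L_i(z)$, then both $wR\beta$ and $w^*R\beta$ lie in $V_z$, and so are orthogonal to $x$. Hence the entries of $\Psi(w)$ between $e_0$ and $\CC^{s_i}\otimes L_i(z)$ vanish, and $\Psi$ is admissible.

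Finally, for $w\in S$ and $\beta\in F'(z)$, the vectors $wR\beta$ and $w^*R\beta$ lie in $W_z$. Their inner products with $x$ are unchanged if $x$ is replaced by its projection onto $W_z$. Since $y=\gamma(x)$, this gives $\Psi|_S=G(y)$, and the claim is proved.

It follows that $\delta_k(G(y))=d_k(p)e_0$, and therefore
$$\hat v=a(y)x+b(y)=\sum_kw_kTd_k(p)e_0.$$
Comparing with (\ref{products}), we find
$$\|\hat v\|^2=\bigl\langle e_0,\ip vv(p)e_0\bigr\rangle\ge1,\qquad \ip x{\hat v}=\bigl\langle e_0,\ip\xi v(p)e_0\bigr\rangle.$$
By Proposition \ref{fixedpoint}(ii), $\|\ip\xi v\|\ge1-2\varepsilon$. As $\varepsilon$ was arbitrary, this proves (\ref{goal}), and with it (ii).\\

\noindent It remains to verify the last sentence of the theorem. The module $E$ is non-zero and countably generated, so $A$ is isomorphic to a non-zero hereditary subalgebra of $D\otimes\KK$. Hence $A$ is simple, separable and nuclear. It is stably finite because $D$ has a faithful tracial state. Its stable rank is infinite by (i), (ii) and Theorem \ref{finiterank}.
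\end{proof}

\begin{corollary}\label{projection}
There is a simple unital AH-algebra $D$ with a unique tracial state such that $\MM(D\otimes\KK)$ contains a non-zero properly infinite projection that is not full.
\end{corollary}

\begin{proof}
Let $D$ and $E$ be as in the preceding proof. By Kasparov's theorem, $E\cong Q\ell^2(D)$ for a projection $Q$ in $\LL(\ell^2(D))=\MM(D\otimes\KK)$. Since $E\oplus E\cong E$, the projection $Q$ is equivalent to each of its multiples, so it is properly infinite. If $Q$ were full, then the unit would be subequivalent to a multiple of $Q$, and hence to $Q$. So $\ell^2(D)$ would be a direct summand of $E$. Kasparov's theorem would then give $E\cong\ell^2(D)$, and $\KK(E)$ would be stable, contrary to Theorem \ref{simple}.
\end{proof}

For $\sigma$-unital C*-algebras with a properly infinite multiplier algebra, Theorem \ref{finiterank} identifies stability with finiteness of the stable rank. Theorem \ref{simple} shows that simplicity, nuclearity and stable finiteness together do not force this condition, whichever separable C*-algebra the multiplier algebra is required to contain.

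\end{document}
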